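\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Sg}{\Sigma}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Rigidity and a capacitary Heintze--Karcher inequality]{Rigidity for an exterior overdetermined problem of fourth order and a Heintze--Karcher-type inequality for capacitary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the exterior counterpart of Bennett's theorem on the clamped plate: in $\R^n$, $n\ge3$, balls are the only smooth bodies whose exterior carries a biharmonic function of subquadratic growth with zero Cauchy data and constant nonzero Laplacian on the boundary. The growth condition is optimal. The proof rests on a sharp Heintze--Karcher-type inequality for $p$-capacitary potentials, which we establish for all $1<p<n$ on manifolds with nonnegative Ricci curvature, with no assumption on the curvature of the boundary. It also yields a monotonicity formula for the volume enclosed by equipotential hypersurfaces.
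\end{abstract}

\maketitle

\section{Introduction}\label{Sec-1}

By a classical theorem of Serrin \cite{Ser71}, a bounded domain in $\R^n$ whose torsion function has constant normal derivative is a ball. Serrin argued by moving planes, and Weinberger \cite{Wei71} by a $P$-function and an integral identity. The exterior version, which says that only a spherical conductor is uniformly charged at equilibrium, is due to Reichel \cite{Rei97}. See \cite{GS99,Pog19} for the integral approach to it, and \cite{SV19} for the fractional Laplacian.

In fourth order, Bennett \cite{Ben86} showed that if $\Delta^2u=-1$ in a bounded domain, and $u=\partial_\nu u=0$ and $\Delta u$ is constant on its boundary, then the domain is a ball. Other proofs were given by Payne--Schaefer \cite{PS89} and Xia \cite{Xia18}. To the best of our knowledge, it has not been known whether Bennett's theorem has an exterior version. Our first result shows that it does.

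Throughout, $\Om$ is a nonempty bounded open set, not necessarily connected, with smooth boundary $\Sg$ and outward unit normal $\nu$, and $D$ is the complement of $\overline\Om$. For $\Om\subset\R^n$ and a constant $c\neq0$, we study the problem
\begin{equation}\label{eq-main}
\begin{cases}
\Delta^2u=0 &\text{in } D,\\
u=\partial_\nu u=0 &\text{on }\Sg,\\
\Delta u=c &\text{on }\Sg,\\
u(x)=o(|x|^2) &\text{as }|x|\to\infty.
\end{cases}
\end{equation}

\begin{theorem}\label{Thm-rigid}
Let $\Om\subset\R^n$, $n\ge3$, be such that $D$ is connected. Then \eqref{eq-main} has a solution $u\in C^4(D)\cap C^2(\overline D)$ if and only if $\Om$ is a ball $B_R(o)$. In this case, with $t=|x-o|/R$,
\begin{equation}\label{eq-radial}
u=\frac{cR^2}{2}\left(\frac{t^{4-n}-1}{4-n}+\frac{t^{2-n}-1}{n-2}\right),
\end{equation}
where the first fraction stands for $\log t$ when $n=4$.
\end{theorem}

\begin{remark}\
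\begin{itemize}
\item[(i)] One cannot replace $o(|x|^2)$ by $O(|x|^2)$. If $\Om$ is an ellipsoid, its Newtonian potential $N$, with $-\Delta N=\chi_\Om$, agrees in $\Om$ with a quadratic polynomial $Q$. Then $u=N-Q$ satisfies the first three lines of \eqref{eq-main} with $c=1$.
\item[(ii)] For $n\ge5$, the biharmonic capacity of $\Om$ is the least value of $\int(\Delta v)^2$ among decaying functions with $v=1$ on $\Om$. Its first variation along a vector field $X$ is $\int_\Sg(\Delta v)^2\langle X,\nu\rangle$, where $v$ is the minimizer. Taking $u=1-v$, we see that balls are its only volume-constrained critical points with smooth connected boundary.
\item[(iii)] No sign is assumed for $u$. A reflection argument would need one, and clamped boundary conditions do not preserve positivity \cite{GGS10}. Bennett's argument does not carry over either: it concludes that the trace-free part of $\nabla^3u$ vanishes, which is false for \eqref{eq-radial}.
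\end{itemize}
\end{remark}

Let $\varphi$ be the Newtonian capacitary potential of $\Om$, put $\rho=\varphi^{-1/(n-2)}$, and let $\Om_t$ be the region enclosed by $\{\rho=t\}$. We shall derive from \eqref{eq-main} the integral identity
\begin{equation}\label{eq-intro-id}
\int_1^\infty t^{3-2n}\left(\int_{\{\rho=t\}}\frac{\rho}{|\nabla\rho|}\rd A-n|\Om_t|\right)\rd t=0 .
\end{equation}
Everything therefore depends on the sign of the expression in parentheses.

\medskip

The second part of the paper determines this sign, in a more general setting. From now on $(M,g)$ is a complete, connected, noncompact Riemannian $n$-manifold with $\Ric\ge0$ and distance $d$, and $\Om\subset M$. We fix
\[
1<p<n,\qquad q=\frac{p}{p-1},
\]
and write $\Delta_pv=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$.

\begin{definition}[exterior potential and torsion function]
An \emph{exterior $p$-potential} of $\Om$ is a weak solution $\varphi\in C^1(\overline D)$ of
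\[
\Delta_p\varphi=0\ \text{ in }D,\qquad 0<\varphi<1\ \text{ in }D,\qquad\varphi=1\ \text{ on }\Sg .
\]
Its \emph{radius function} is $\rho=\varphi^{-\frac{p-1}{n-p}}$. If $\varphi\to0$ at infinity, then $\varphi$ is the $p$-capacitary potential. The \emph{$q$-torsion function} of $\Om$ is the weak solution $\tau$ of
\[
\Delta_q\tau=-n\ \text{ in }\Om,\qquad\tau=0\ \text{ on }\Sg .
\]
\end{definition}

\begin{theorem}\label{Thm-HK}
Let $\rho$ be the radius function of an exterior $p$-potential of $\Om$, and let $\tau$ be the $q$-torsion function of $\Om$. Then
\begin{equation}\label{eq-pointwise}
|\nabla\tau|^{q-1}\,|\nabla\rho|\le1\qquad\text{at every point of }\Sg,
\end{equation}
and consequently
\begin{equation}\label{eq-HK}
\int_\Sg\frac{1}{|\nabla\rho|}\rd A\ \ge\ n|\Om| .
\end{equation}
Equality holds in \eqref{eq-HK} if and only if $M$ is isometric to $\R^n$, $\Om$ is a ball $B_R(o)$ and $\rho=d(o,\cdot)/R$. When $p=2$, equality in \eqref{eq-pointwise} at a single point already implies this.
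\end{theorem}

\begin{remark}\
\begin{itemize}
\item[(i)] As $p\to1$, the level sets of $\rho$ formally move by inverse mean curvature \cite{Mos07}, and $|\nabla\rho|$ becomes $H/(n-1)$ on $\Sg$, where $H$ is the mean curvature. Thus \eqref{eq-HK} is a potential-theoretic form of the Heintze--Karcher inequality \cite{HK78,Ros87}. In contrast to that inequality, it does not require $H>0$.
\item[(ii)] For the Newtonian capacitary potential in $\R^n$, the classical combination of the Cauchy--Schwarz and isoperimetric inequalities (see e.g.\ \cite{Tal76}) gives \eqref{eq-HK} only with the additional factor $\operatorname{Cap}(\Om^*)/\operatorname{Cap}(\Om)\le1$ on the right. Here $\Om^*$ is a ball with the volume of $\Om$. This weaker bound gives no sign in \eqref{eq-intro-id}.
\end{itemize}
\end{remark}

Applying \eqref{eq-HK} to the level sets of a harmonic potential, we obtain a monotonicity formula.

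\begin{theorem}\label{Thm-mono}
Let $n\ge3$.
\begin{itemize}
\item[(1)] Let $\rho$ be the radius function of a $2$-capacitary potential of $\Om$. Set $\Om_1=\Om$ and $\Om_t=\overline\Om\cup\{\rho<t\}$ for $t>1$. Then $t^{-n}|\Om_t|$ is nondecreasing on $[1,\infty)$. It is strictly increasing unless $M$ is isometric to $\R^n$ and $\Om$ is a ball.
\item[(2)] Let $M$ be nonparabolic, let $G$ be its minimal positive Green's function with a fixed pole, and let $b=G^{1/(2-n)}$. Then $t^{-n}|\{b<t\}|$ is nondecreasing on $(0,\infty)$. It is strictly increasing unless $M$ is isometric to $\R^n$.
\end{itemize}
\end{theorem}

The closest earlier results are the monotonicity formulas of Colding \cite{Col12}, Colding--Minicozzi \cite{CM14} and Agostiniani--Fogagnolo--Mazzieri \cite{AFM20}; see \cite{BFM21} for $p\neq2$. They come from Bochner's formula, and concern the integrals $t^{1-n}\int_{\{\rho=t\}}|\nabla\rho|^{1+\beta}$ with $\beta\ge\frac{n-2}{n-1}$ and the corresponding weighted volumes. The derivative of the Riemannian volume $|\Om_t|$ corresponds to $\beta=-2$, outside this range.

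We deduce Theorem \ref{Thm-HK} from the two-point estimate
\begin{equation}\label{eq-two-point}
\big(p\,\tau(y)\big)^{1/p}\big(\rho(x)^q-1\big)^{1/q}\le d(x,y)\qquad\text{for all }x\in D,\ y\in\Om .
\end{equation}
The method of doubling the variables in the maximum principle is well established, see Ishii--Lions \cite{IL90} and the survey of Andrews \cite{And15}. The Ricci bound enters through the second variation of length, as in Kendall's coupling argument \cite{Ken86}. In \eqref{eq-two-point} the two points lie on opposite sides of $\Sg$ and carry different equations, with conjugate exponents.

\medskip

\noindent{\bf Organization of the paper.}
Section \ref{Sec-2} fixes the notation and lists the classical facts that we use. In Section \ref{Sec-3} we derive the integral identity and deduce Theorem \ref{Thm-rigid}, together with a nonlinear generalization, from Theorem \ref{Thm-HK}. In Section \ref{Sec-4} we prove \eqref{eq-two-point} and Theorem \ref{Thm-HK}, independently of Section \ref{Sec-3}, and then Theorem \ref{Thm-mono}.

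\section{Preliminaries}\label{Sec-2}

We often use the relations $(p-1)(q-1)=1$ and $(p-1)q=p$. If $v$ is $C^2$ near a point where $\nabla v\ne0$, we put $e=\nabla v/|\nabla v|$ and
\[
v_{ee}=\nabla^2v(e,e),\qquad\Delta^\perp v=\Delta v-v_{ee}.
\]
Then
\begin{equation}\label{eq-qLap}
\Delta_qv=|\nabla v|^{q-2}\big(\Delta^\perp v+(q-1)v_{ee}\big),
\end{equation}
and the mean curvature of the level set of $v$ with respect to $-e$ is $-\Delta^\perp v/|\nabla v|$. Our convention is that the unit sphere of $\R^n$ has $H=n-1$ with respect to its outward normal.

By the regularity theory and the Hopf lemma for the $p$-Laplacian \cite{Tol83,Lie88}, $\tau$ belongs to $C^1(\overline\Om)$ and is positive in $\Om$, and neither $\nabla\tau$ nor $\nabla\varphi$ vanishes on $\Sg$. Both functions are smooth, up to $\Sg$, near every point where their gradient is nonzero. The divergence theorem gives
\begin{equation}\label{eq-flux}
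\int_{\partial\Om'}|\nabla\tau|^{q-1}\rd A=n|\Om'|\qquad\text{for every component $\Om'$ of }\Om .
\end{equation}

The equation for $\varphi$ is equivalent to $\operatorname{div}(\rho^{1-n}|\nabla\rho|^{p-2}\nabla\rho)=0$. Where $\nabla\rho\ne0$, this reads
\begin{equation}\label{eq-rho}
\Delta^\perp\rho+(p-1)\rho_{ee}=(n-1)\frac{|\nabla\rho|^2}{\rho}.
\end{equation}
At such points, the function
\[
a=\rho^q-1
\]
therefore satisfies
\begin{equation}\label{eq-a}
\Delta^\perp a+(p-1)a_{ee}=nq\rho^{q-2}|\nabla\rho|^2=\frac nq\,\frac{|\nabla a|^2}{1+a}.
\end{equation}
Note that $a>0$ in $D$ and $a=0$ on $\Sg$.

The next statement is the first and second variation formula for length.

\begin{lemma}\label{Lem-length}
Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic, and let $E_1,\dots,E_{n-1}$ be parallel orthonormal fields normal to $\gamma$. Let $j$ be the affine function with $j(0)=\alpha$ and $j(\ell)=\beta$, and let $L_i(s)$ be the length of the curve $t\mapsto\exp_{\gamma(t)}(s\,j(t)E_i(t))$. Then $L_i'(0)=0$ and
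\[
\sum_{i=1}^{n-1}L_i''(0)=\int_0^\ell\big((n-1)j'^2-j^2\,\Ric(\gamma',\gamma')\big)\rd t\le(n-1)\frac{(\beta-\alpha)^2}{\ell}.
\]
\end{lemma}

The classical Heintze--Karcher inequality is needed only for the equality case.

\begin{proposition}[{\cite[Theorem 1]{Ros87}}]\label{Prop-Ros}
Let $N$ be a compact connected Riemannian $n$-manifold with $\Ric\ge0$ and smooth boundary with $H>0$. Then $\int_{\partial N}\frac{n-1}{H}\rd A\ge n|N|$, and equality holds if and only if $N$ is isometric to a Euclidean ball.
\end{proposition}

Finally, suppose that $p=2$ and $\varphi\to0$ at infinity. By Sard's theorem, almost every $t>1$ is a regular value of $\rho$. For such $t$, the set $\Om_t$ is bounded and open, with smooth boundary $\Sg_t=\{\rho=t\}$. Moreover, $t^{n-2}\varphi$ is an exterior $2$-potential of $\Om_t$, with radius function $\rho/t$. We denote the deficit of $\Om_t$ in \eqref{eq-HK} by
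\begin{equation}\label{eq-deficit}
\mathcal D(t)=t\int_{\Sg_t}\frac{1}{|\nabla\rho|}\rd A-n|\Om_t| .
\end{equation}

\section{Integral Identity and Rigidity for the Exterior Problem}\label{Sec-3}

We first record the form in which Theorem \ref{Thm-HK} will be applied.

\begin{lemma}\label{Lem-deficit}
Let $p=2$ and $\varphi\to0$ at infinity. Then $\mathcal D(t)\ge0$ for every regular value $t>1$. If $\mathcal D(t)=0$ for one such $t$, then $M$ is isometric to $\R^n$ and $\Om$ is a ball.
\end{lemma}

\begin{proof}
Apply Theorem \ref{Thm-HK} to $\Om_t$. This gives $\mathcal D(t)\ge0$. In case of equality it gives $M=\R^n$ and $\rho=|x-o|/R$ outside $\Om_t$, for some $o$ and $R$. Since $\varphi<1$, the set $D$ has no bounded component, so it is connected. Hence the real-analytic functions $\rho^2$ and $|x-o|^2/R^2$ agree on all of $D$. It follows that $D\subset\{|x-o|>R\}$ and $\partial D\subset\{|x-o|=R\}$, so $\Om=B_R(o)$.
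\end{proof}

In the rest of this section $M=\R^n$ with $n\ge3$, the set $D$ is connected, and $\varphi$ is the Newtonian capacitary potential of $\Om$. Given $f\in C([0,1])$, we consider
\begin{equation}\label{eq-general}
\begin{cases}
\Delta u=f(\varphi)&\text{in }D,\\
u=\partial_\nu u=0&\text{on }\Sg,\\
|\nabla u(x)|=o(|x|)&\text{as }|x|\to\infty .
\end{cases}
\end{equation}
As in the duality method of Payne--Schaefer \cite{PS89}, we test this equation against a harmonic function.

\begin{proposition}\label{Prop-identity}
If $u\in C^2(D)\cap C^1(\overline D)$ solves \eqref{eq-general}, then
\begin{equation}\label{eq-identity}
\lim_{T\to\infty}\int_1^Tf(t^{2-n})\,t^{1-n}\,\mathcal D(t)\rd t=0 .
\end{equation}
\end{proposition}

\begin{proof}
Neither the hypotheses nor $\mathcal D$ depend on the choice of origin. We choose it so that the dipole term in the expansion of $\varphi$ at infinity vanishes. Thus
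\[
\varphi=\kappa|x|^{2-n}+O(|x|^{-n}),\qquad\kappa>0,
\]
and the expansion can be differentiated. The function
\[
h=\langle x,\nabla\varphi\rangle+(n-2)\varphi=(n-2)\rho^{1-n}\big(\rho-\langle x,\nabla\rho\rangle\big)
\]
is harmonic in $D$ and smooth up to $\Sg$. The leading term of $\varphi$ does not contribute to it, so $h=O(|x|^{-n})$ and $\nabla h=O(|x|^{-n-1})$. Since $u$ has zero Cauchy data on $\Sg$, Green's formula gives, for large $T$,
\begin{equation}\label{eq-Green}
\int_{\{1<\rho<T\}}f(\varphi)\,h\rd x=\int_{\Sg_T}\big(h\,\partial_\nu u-u\,\partial_\nu h\big)\rd A .
\end{equation}
On $\Sg_T$, $|x|$ is comparable to $T$, and $|\Sg_T|=O(T^{n-1})$. As $\nabla u=o(|x|)$ and hence $u=o(|x|^2)$, the right-hand side of \eqref{eq-Green} tends to zero.

For a regular value $t$, the outward unit normal of $\Om_t$ is $\nabla\rho/|\nabla\rho|$. Therefore
\[
\int_{\Sg_t}\frac{h}{|\nabla\rho|}\rd A=(n-2)t^{1-n}\int_{\Sg_t}\Big(\frac{t}{|\nabla\rho|}-\langle x,\nu\rangle\Big)\rd A=(n-2)t^{1-n}\mathcal D(t).
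\]
The critical set of the nonconstant analytic function $\rho$ has measure zero. So the coarea formula, applied to the left-hand side of \eqref{eq-Green}, yields \eqref{eq-identity}.
\end{proof}

\begin{theorem}\label{Thm-general}
Let $f\in C([0,1])$ be nonnegative and not identically zero. If \eqref{eq-general} has a solution $u\in C^2(D)\cap C^1(\overline D)$, then $\Om$ is a ball.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem-deficit}, the integrand in \eqref{eq-identity} is nonnegative, so it vanishes almost everywhere. Since $f(t^{2-n})>0$ on some interval, $\mathcal D$ vanishes at a regular value. The second part of Lemma \ref{Lem-deficit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-rigid}]
Let $u$ solve \eqref{eq-main}. Dividing by $c$, we may assume that $c=1$. Interior estimates for biharmonic functions on the balls $B_{|x|/2}(x)$ show that $\nabla u=o(|x|)$ and $\Delta u=o(1)$ at infinity. The harmonic function $\Delta u$ equals $1$ on $\Sg$, so $\Delta u=\varphi$. Thus $u$ solves \eqref{eq-general} with $f(s)=s$, for which \eqref{eq-identity} is \eqref{eq-intro-id}. By Theorem \ref{Thm-general}, $\Om$ is a ball $B_R(o)$.

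Conversely, outside $B_R(o)$ the function \eqref{eq-radial} has Laplacian $c\,t^{2-n}=c\varphi$, and it has zero Cauchy data at $t=1$. Hence it solves \eqref{eq-main}. Any other solution differs from it by a harmonic function with zero Cauchy data, which must vanish.
\end{proof}

\begin{remark}
The choice $f(s)=s^{1/(m-1)}$ in Theorem \ref{Thm-general} gives the same rigidity for the equation $\Delta(|\Delta u|^{m-2}\Delta u)=0$, for every $m>1$. Here the boundary conditions are those of \eqref{eq-main}, and one assumes $\nabla u=o(|x|)$ and $\Delta u\to0$ at infinity.
\end{remark}

\section{Heintze--Karcher-Type Inequality and Volume Monotonicity}\label{Sec-4}

\subsection{Strategy of the proof}\label{Sec-4-1}

We return to a general $M$ and $1<p<n$. For $x\in D$ and $y\in\overline\Om$, set
\[
\psi(x,y)=\frac{d(x,y)^p}{p\,a(x)^{p-1}},
\]
and define
\[
\Psi(y)=\inf_{x\in D}\psi(x,y)\quad\text{for }y\in\Om,\qquad\Psi=0\quad\text{on }\Sg .
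\]
Then \eqref{eq-two-point} says that $\tau\le\Psi$. We prove this by showing that $\Psi$ behaves as a supersolution of the $q$-torsion equation.

The model is the unit ball of $\R^n$, where $\rho=|x|$ and $p\tau=1-|y|^p$. There \eqref{eq-two-point} follows from H\"older's inequality, and equality holds for $y=|x|^{-q}x$. For $p=2$ this is the inversion in the unit sphere. The differential of this map dictates the variations used in Lemma \ref{Lem-contact} below.

We need two simple properties of $\Psi$. First, $\Psi$ is continuous in $\Om$. Indeed, if $y,y'\in\Om$ have distance at least $\delta$ from $D$, the triangle inequality gives $\Psi(y')\le(1+d(y,y')/\delta)^p\,\Psi(y)$.

Second, let $z\in\Sg$, and for small $s>0$ put $y_s=\exp_z(-s\nu)$ and $x_s=\exp_z((p-1)s\nu)$. Then $d(x_s,y_s)\le ps$ and $a(x_s)=ps|\nabla\rho(z)|+o(s)$. Hence
\begin{equation}\label{eq-slope}
\Psi(y_s)\le\psi(x_s,y_s)\le s\,|\nabla\rho(z)|^{1-p}+o(s).
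\end{equation}

\subsection{The two-point estimate}\label{Sec-4-2}

\begin{lemma}\label{Lem-contact}
Let $(x,y)\in D\times\Om$. Let $v$ be of class $C^1$ near $y$, and of class $C^2$ near $y$ if $\nabla v(y)\ne0$. Suppose that $(x',y')\mapsto\psi(x',y')-v(y')$ has a local minimum at $(x,y)$. Let $\gamma:[0,\ell]\to M$ be a minimizing unit speed geodesic from $y$ to $x$, and put $\mu=\ell/a(x)$. Then
\begin{equation}\label{eq-first}
\nabla v(y)=-\mu^{p-1}\gamma'(0),\qquad\nabla a(x)=\frac q\mu\,\gamma'(\ell),
\end{equation}
and
\begin{equation}\label{eq-second}
\Delta_qv(y)\le-n .
\end{equation}
If equality holds in \eqref{eq-second}, then the level set of $v$ through $y$ has mean curvature $(n-1)|\nabla v|^{1-q}$ at $y$, with respect to $-\nabla v/|\nabla v|$.
\end{lemma}

\begin{proof}
Write $\psi=\Theta(d,a)$ with $\Theta(\ell,a)=\ell^pa^{1-p}/p$. At the point $(\ell,a)=(\ell,a(x))$ we have
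\begin{equation}\label{eq-Theta}
\Theta_\ell=\mu^{p-1},\qquad\Theta_a=-\frac{\mu^p}{q},\qquad
D^2\Theta\big((\xi,\eta),(\xi,\eta)\big)=(p-1)\frac{\mu^{p-2}}{a}(\xi-\mu\eta)^2 .
\end{equation}
Since $\Theta$ increases in its first variable, the minimum persists if we replace the distance by the length of any smooth variation of $\gamma$ joining the two moving points. Thus the cut locus plays no role, and the first variation formula gives \eqref{eq-first}. In particular both gradients are nonzero, so $v$ and $a$ are $C^2$ near $y$ and $x$ respectively. Put $m=1+a(x)$ and
\begin{align*}
A&=\mu^{2-p}\Delta^\perp v(y), & A'&=\mu^{2-p}v_{ee}(y),\\
B&=\frac{\mu^2}{q}\Delta^\perp a(x), & B'&=\frac{\mu^2}{q}a_{ee}(x).
\end{align*}
By \eqref{eq-first}, $|\nabla v(y)|^{q-2}=\mu^{2-p}$ and $|\nabla a(x)|=q/\mu$. So \eqref{eq-qLap} and \eqref{eq-a} become
\begin{equation}\label{eq-AB}
\Delta_qv(y)=A+(q-1)A',\qquad B+(p-1)B'=\frac nm .
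\end{equation}

\emph{Variations normal to $\gamma$.} Let $\alpha,\beta\in\R$, and let $E_i$ and $L_i$ be as in Lemma \ref{Lem-length}. Each function
\[
s\mapsto\Theta\big(L_i(s),a(\exp_x(s\beta E_i))\big)-v(\exp_y(s\alpha E_i))
\]
has a local minimum at $s=0$, where both arguments of $\Theta$ have zero derivative. We add the second derivatives over $i$, use Lemma \ref{Lem-length} and \eqref{eq-Theta}, and multiply by $\mu^{2-p}$. This gives
\begin{equation}\label{eq-T}
\alpha^2A+\beta^2B\le(n-1)\frac{(\beta-\alpha)^2}{a}.
\end{equation}

\emph{Variations along $\gamma$.} Extend $\gamma$ to a geodesic defined on $\R$. The function
\[
s\mapsto\Theta\big(\ell+(\beta-\alpha)s,\,a(\gamma(\ell+\beta s))\big)-v(\gamma(\alpha s))
\]
also has a local minimum at $s=0$. Now the arguments of $\Theta$ have derivatives $\xi=\beta-\alpha$ and $\eta=q\beta/\mu$. Its second derivative, multiplied by $\mu^{2-p}$, gives
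\begin{equation}\label{eq-L}
\alpha^2A'+\beta^2B'\le(p-1)\frac{(\alpha+(q-1)\beta)^2}{a}.
\end{equation}

Choose $(\alpha,\beta)=(1,m)$ in \eqref{eq-T} and $(\alpha,\beta)=(1,-(p-1)m)$ in \eqref{eq-L}, and divide the latter by $p-1$. We obtain
\[
A+m^2B\le(n-1)a,\qquad(q-1)A'+(p-1)m^2B'\le a .
\]
By \eqref{eq-AB}, the sum of these inequalities is $\Delta_qv(y)+nm\le na$. This is \eqref{eq-second}.

If equality holds in \eqref{eq-second}, then \eqref{eq-T} is an equality at $(\alpha,\beta)=(1,m)$. Since \eqref{eq-T} holds for all $(\alpha,\beta)$, the $\alpha$-derivatives of its two sides agree there, which means that $A=-(n-1)$. The mean curvature of the level set is thus $-\Delta^\perp v/|\nabla v|=(n-1)/\mu$, and $\mu=|\nabla v(y)|^{q-1}$.
\end{proof}

\begin{proposition}[Comparison with $\Psi$]\label{Prop-comparison}
Let $U\subset\Om$ be open and $v\in C(\overline U)\cap C^1(U)$. Assume that on the set $\{\nabla v\ne0\}$ the function $v$ is $C^2$ and $\Delta_qv\ge-n$. If $v\le\Psi$ on $\partial U$, then $v\le\Psi$ in $U$.
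\end{proposition}

\begin{proof}
Fix $\lambda>1$ and $0<\varepsilon<1$. The function $\varphi_\varepsilon=(1-\varepsilon)\varphi+\varepsilon$ is again an exterior $p$-potential of $\Om$. Let $a_\varepsilon$ and $\psi_\varepsilon$ be the functions associated with it. Then $a_\varepsilon$ is bounded and $\psi_\varepsilon\ge\psi$. We claim that
\[
F(x,y)=\lambda^{-1}v(y)-\psi_\varepsilon(x,y)\le0\qquad\text{on }D\times\overline U .
\]

Suppose instead that $\sup F>0$, and take a maximizing sequence $(x_k,y_k)$. The numbers $\psi_\varepsilon(x_k,y_k)$ are bounded. Since $a_\varepsilon$ is bounded, so are the distances $d(x_k,y_k)$. Hence a subsequence converges to some $(x,y)\in\overline D\times\overline U$.

We have $v(y)>0$, whereas $v\le0$ on $\overline U\cap\Sg\subset\partial U$. So $y\in\Om$ and $d(x,y)>0$. The bound on $\psi_\varepsilon(x_k,y_k)$ now forces $a_\varepsilon(x)>0$, that is, $x\in D$. Thus $F$ attains its positive maximum at $(x,y)$. Moreover $v(y)>\lambda\psi_\varepsilon(x,y)\ge\Psi(y)$, so $y\in U$.

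Lemma \ref{Lem-contact}, applied to $\varphi_\varepsilon$ and $\lambda^{-1}v$, gives $\nabla v(y)\ne0$ and $\Delta_qv(y)\le-n\lambda^{q-1}<-n$. This contradiction proves the claim. It remains to let $\varepsilon\to0$ and $\lambda\to1$ for fixed $(x,y)$.
\end{proof}

\subsection{Proof of the Heintze--Karcher-type inequality}\label{Sec-4-3}

\begin{proof}[Proof of Theorem \ref{Thm-HK}]
Proposition \ref{Prop-comparison} with $U=\Om$ and $v=\tau$ gives $\tau\le\Psi$, which is \eqref{eq-two-point}. By \eqref{eq-slope}, we get $|\nabla\tau|\le|\nabla\rho|^{1-p}$ on $\Sg$. This is \eqref{eq-pointwise}, and \eqref{eq-HK} follows from \eqref{eq-flux}. Equality clearly holds for a Euclidean ball $B_R(o)$ with $\rho=d(o,\cdot)/R$.

We turn to the converse. Assume that equality holds in \eqref{eq-HK}, so that \eqref{eq-pointwise} is an equality on all of $\Sg$. Let
\[
W=\{y\in\Om:\nabla\tau(y)\ne0\},\qquad Z=\{y\in W:\Psi(y)=\tau(y)\}.
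\]
The open set $W$ contains a collar of $\Sg$ in $\Om$, and $Z$ is closed in $W$.

\smallskip
\noindent{\bf Step 1.} \emph{For $y\in Z$, the infimum defining $\Psi(y)$ is attained.}

Let $y_1$ be a maximum point of $\tau$. Since $\nabla\tau(y)\neq0$, we have $\tau(y_1)>\tau(y)$. The inequality $\psi(\cdot,y_1)\ge\tau(y_1)$ gives
\[
\liminf_{x\to\infty}\psi(x,y)=\liminf_{x\to\infty}\psi(x,y_1)\frac{d(x,y)^p}{d(x,y_1)^p}\ge\tau(y_1)>\Psi(y).
\]
Also, $\psi(x,y)\to\infty$ as $x\to\Sg$. So the infimum is attained at some $x\in D$.

As $\psi\ge\tau$ everywhere, Lemma \ref{Lem-contact} applies to $v=\tau$ at $(x,y)$, with equality in \eqref{eq-second}. Furthermore, \eqref{eq-first} and the first variation formula show that, along any geodesic $\sigma$ with $\sigma(0)=y$,
\begin{equation}\label{eq-flat}
\Psi(\sigma(s))\le\psi(x,\sigma(s))\le\tau(\sigma(s))+o(s).
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{$Z$ contains every component of $W$ adjacent to $\Sg$.}

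We use Hopf's barrier. Let $B_r(z_0)\subset W\setminus Z$ be a geodesic ball, of radius less than the injectivity radius at $z_0$, such that $\nabla\tau\neq0$ on its closure. On the annulus $U=\{r/2<d(z_0,\cdot)<r\}$ put
\[
w=e^{-Kd(z_0,\cdot)^2}-e^{-Kr^2}.
\]
The linearization $\mathcal L$ of $\Delta_q$ at $\tau$ is uniformly elliptic on $\overline U$, with bounded coefficients and no zeroth order term. Hence $\mathcal Lw>0$ on $\overline U$ if $K$ is large. For small $\delta>0$ we then have $\Delta_q(\tau+\delta w)\ge-n$ in $U$. Since $\Psi-\tau$ is continuous and positive on the inner sphere, we may also assume that $\tau+\delta w\le\Psi$ on $\partial U$. By Proposition \ref{Prop-comparison},
\begin{equation}\label{eq-Hopf}
\Psi-\tau\ge\delta w\qquad\text{in }U .
\end{equation}
So $\Psi-\tau$ grows at least linearly along each radius entering $B_r(z_0)$.

If a component of $W$ met both $Z$ and its complement, we could choose such a ball with a point of $Z$ on its boundary. Then \eqref{eq-Hopf} would contradict \eqref{eq-flat}. If a component adjacent to a point $z\in\Sg$ were disjoint from $Z$, we could choose the ball tangent to $\Sg$ at $z$. Then \eqref{eq-Hopf} would contradict \eqref{eq-slope}, because $|\nabla\tau(z)|=|\nabla\rho(z)|^{1-p}$. This proves the assertion.

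\smallskip
\noindent{\bf Step 3.} \emph{Rigidity of the interior.}

Let $\Om'$ be a component of $\Om$. By Steps 1 and 2 and the last part of Lemma \ref{Lem-contact}, the level sets of $\tau$ in a collar of $\partial\Om'$ have mean curvature $(n-1)|\nabla\tau|^{1-q}$. By continuity, so does $\partial\Om'$. Hence $H>0$ on $\partial\Om'$, and \eqref{eq-flux} gives
\[
\int_{\partial\Om'}\frac{n-1}{H}\rd A=n|\Om'| .
\]
By Proposition \ref{Prop-Ros}, $\Om'$ is isometric to a Euclidean ball. Let $o$ be its center and $R$ its radius, and write $r=d(o,\cdot)$. Then $\Om'=\{r<R\}$ and
\[
\tau=\frac{R^p-r^p}{p}\qquad\text{in }\Om'.
\]
In particular $\Om'\setminus\{o\}$ is a component of $W$ adjacent to $\Sg$, so it is contained in $Z$.

\smallskip
\noindent{\bf Step 4.} \emph{Rigidity of the exterior.}

Take a unit vector $\theta\in T_oM$ and $t>1$. Let $y=\exp_o(Rt^{1-q}\theta)\in Z$, and let $x\in D$ be the point found in Step 1. By \eqref{eq-first}, $\mu=Rt^{1-q}$, and $\gamma$ continues the radial geodesic from $o$ through $y$. The equality $\psi(x,y)=\tau(y)$ reads $\mu^pa(x)=R^p-\mu^p$. Therefore
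\[
\rho(x)^q=(R/\mu)^p=t^q,\qquad\mu+\ell=\mu\,\rho(x)^q=Rt .
\]
We have shown that $\exp_o(Rt\theta)\in D$ and $\rho(\exp_o(Rt\theta))=t$, for all $t>1$ and all unit vectors $\theta$.

Every point with $r>R$ has the form $\exp_o(r\theta)$. Hence $D=\{r>R\}$, $\Om=\Om'$ and $\rho=r/R$. It follows that $r(\exp_o(s\theta))=s$ for all $s>0$. So $o$ has no cut points, and $r$ is smooth away from $o$. Now \eqref{eq-rho} gives $\Delta r=(n-1)/r$ in $D$, and the same holds in the flat ball $\Om$. The balls centered at $o$ therefore have Euclidean volume. By the equality case of the Bishop--Gromov theorem, $M$ is isometric to $\R^n$.

\smallskip
Finally, let $p=2$, and assume only that \eqref{eq-pointwise} is an equality at one point $z$, lying on the boundary of a component $\Om'$. Apply Proposition \ref{Prop-comparison} to $v=\tau+h$ with $h$ harmonic. It shows that the continuous nonnegative function $\Psi-\tau$ is superharmonic. By \eqref{eq-slope}, this function is $o(s)$ along the inner normal at $z$. The strong minimum principle and the Hopf lemma give $\Psi\equiv\tau$ in $\Om'$. This replaces Step 2, and Steps 1, 3 and 4 apply to $\Om'$ without change.
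\end{proof}

\subsection{Monotonicity of the enclosed volume}\label{Sec-4-4}

\begin{proof}[Proof of Theorem \ref{Thm-mono}]
(1) The function $V(t)=|\Om_t|$ is nondecreasing. By the coarea formula and \eqref{eq-deficit}, for almost every $t$,
\[
V'(t)\ge\int_{\Sg_t}\frac1{|\nabla\rho|}\rd A=\frac{nV(t)+\mathcal D(t)}{t}.
\]
The increment of the monotone function $\log V$ is at least the integral of its derivative. Hence, for $1\le t_1<t_2$,
\[
\log\frac{t_2^{-n}V(t_2)}{t_1^{-n}V(t_1)}\ge\int_{t_1}^{t_2}\frac{\mathcal D(t)}{t\,V(t)}\rd t .
\]
Both assertions now follow from Lemma \ref{Lem-deficit}.

(2) Since $\Ric\ge0$, the function $G$ tends to zero at infinity \cite{LY86}. Let $t_0>0$ be a regular value of $b$. Then $t_0^{n-2}G$ is the $2$-capacitary potential of $\{b<t_0\}$, with radius function $b/t_0$. So (1) gives the conclusion on $[t_0,\infty)$. By Sard's theorem, $t_0$ can be taken arbitrarily small.
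\end{proof}

\end{document}
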